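\documentclass[11pt, a4paper]{article}
\usepackage{cite}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{bm}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\tens}[1]{\bm{\mathsf{#1}}}
\newcommand{\sprod}{\!\cdot\!}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Casimir--Polder repulsion of an isotropic atom by a
one-dimensional nano-grating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show within macroscopic QED that a one-dimensional grating can
repel a ground-state atom whose polarisability is fully isotropic.
The grating consists of thin, alternately tilted bars of an isotropic,
non-magnetic material. We first derive the thin-bar asymptote of its
scattering Green's tensor with an explicit error bound. We then prove
that the fully retarded Casimir--Polder force points away from the
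grating over a range of heights, for any period and for any dielectric
or metal of finite conductivity. Conversely, we prove that in the
non-retarded limit a grounded perfect conductor of any shape attracts
every atom whose anisotropy ratios lie between $1-1/\sqrt3$ and
$1+1/\sqrt3$, and we construct conductors which repel atoms with a
ratio below $0.39$ or above $2.28$.
\end{abstract}


\section{Introduction}

A ground-state atom in vacuum is normally drawn towards a nearby
non-magnetic body by the Casimir--Polder (CP) force. The force is
called repulsive if atom and body lie on opposite sides of a plane and
the force component normal to this plane points away from the body.
Mirror-symmetric pairs of objects never repel \cite{Kenneth06}, and
dispersion forces between non-magnetic objects in vacuum admit no
stable equilibrium \cite{Rahi10}. Within these constraints, the sign
of the force is a matter of geometry.

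Repulsion has been predicted for a plate with a hole
\cite{Levin10,Eberlein11,Shajesh12}, for wedges and cylinders
\cite{Milton11,Milton12}, for toroids and rings
\cite{Abrantes18,Marchetta20,Warna26} and for structures found by
inverse design \cite{Kilianski24}. Buhmann, Marachevsky and Scheel
\cite{BMS} found it numerically above a rectangular Au grating, in the
part of the potential that is due to the normal component of the
polarisability. All of these examples use an anisotropic particle. For
a conducting half-plane or circular aperture, for instance, the ratio
of lateral to normal polarisability must be below $1/4$
\cite{Milton11,Milton11b}. This is a serious restriction, because
ground-state atoms such as Rb are isotropic. Venkataram \textit{et
al.} \cite{Venkataram20} observed that their general bounds on the CP
force do not forbid the repulsion of an isotropic atom, although the
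known repulsive geometries fail to produce it. To our knowledge, it
has remained open whether any structure does.

In this article, we show that a one-dimensional grating of an
ordinary isotropic material repels an isotropic atom, with
retardation, dispersion and multiple scattering all taken into account
[Eqs.~(\ref{main}) and (\ref{example})]. We also show that no grounded
perfect conductor can do so in the non-retarded limit, and we bound
from both sides the anisotropy that such conductors require
[Eqs.~(\ref{nogo}) and (\ref{outside})].

Our starting point is the transition-operator form of the Green's
tensor, as used in Refs.~\cite{Kenneth06,Venkataram20}. The mechanism
rests on the known non-central force between an atom and an
anisotropic molecule \cite{Craig69,Shajesh12}, whose lateral part can
be cancelled by a mirror-image partner \cite{Shajesh12}. For
molecular axes parallel or normal to the separating plane, this force
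does not repel an isotropic atom \cite{Milton12}. We tilt the axes,
generate the anisotropy from the shape of the grating bars and control
all corrections. For perfect conductors, we combine the maximum
principle with Kelvin inversion, which was applied to a particular
geometry in Ref.~\cite{Eberlein11}.


\section{Green's tensor of a grating of tilted bars}
\label{SecGreen}

We consider a free-standing grating of period $d=4\ell$. Its bars are
parallel to the $z$-axis and centred at
\begin{equation}
(x_j,0),\qquad x_j=(2j+1)\ell,\qquad j\in\mathbb{Z}.
\end{equation}
Each has an elliptical cross section with semi-axes $a>b$ and area
$A=\pi ab$, where $a\le\ell/20$ throughout. The major axis of bar $j$
points along $(-(-1)^j,1,0)/\sqrt2$. The tilt thus alternates between
$\pm45^\circ$, and the upper edges of the two bars at $x=\pm\ell$ lean
towards each other. The region $\Omega$ occupied by the bars lies in
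the slab $|y|\le h=\sqrt{(a^2+b^2)/2}$. The atom is placed above this
slab at $\vec{r}=(0,y,0)$, $y>h$.

The bars consist of a local, isotropic, non-magnetic medium. By the
Kramers--Kronig relations, its susceptibility
$\chi(\xi)=\varepsilon(\mi\xi)-1$ is positive and non-increasing. We
assume that
\begin{equation}
\label{material}
\chi(\xi)\le\chi_0+\xi_c/\xi
\end{equation}
for some constants $\chi_0$ and $\xi_c$. This covers dielectrics
($\xi_c=0$) and metals of finite dc conductivity ($\xi_c>0$), such as
a Drude metal with interband transitions.

With $\kappa=\xi/c$ and $g(R)=\me^{-\kappa R}/(4\pi R)$, the
free-space Green's tensor is given by
$\bm{\Gamma}\equiv\kappa^2\tens{G}^{(0)}
=(\kappa^2\tens{I}-\nabla\nabla)g$. For $R\neq0$, this reads
\begin{equation}
\label{Gamma}
\bm{\Gamma}(\vec{R})=\frac{\me^{-\zeta}}{4\pi R^3}
\bigl[(1+\zeta+\zeta^2)\tens{I}
-(3+3\zeta+\zeta^2)\vec{n}\vec{n}\bigr]
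\end{equation}
with $\zeta=\kappa R$ and $\vec{n}=\vec{R}/R$. The Fourier transform
of $\bm{\Gamma}$ is
\begin{equation}
\label{symbol}
\tens{M}(\vec{k})
=\frac{\vec{k}\vec{k}+\kappa^2\tens{I}}{k^2+\kappa^2}\,.
\end{equation}
We write $\Gamma$ for convolution with $\bm{\Gamma}$, restricted to
$\Omega$. An incident field $\vec{V}$ induces a polarisation
$\varepsilon_0\vec{P}$ which obeys
$\vec{P}=\chi(\vec{V}-\Gamma\vec{P})$, so that
\begin{equation}
\vec{P}=T\vec{V},\qquad T=(\chi^{-1}+\Gamma)^{-1}.
\end{equation}
Let $\langle\vec{V}',\vec{V}\rangle
=\int_\Omega\dif^3s\,\vec{V}'\sprod\vec{V}$, with norm $\|\cdot\|$.
For tensor fields, a sum over the three columns is understood. The
exact scattering Green's tensor then satisfies
\begin{equation}
\label{Green}
\kappa^2\Tr\tens{G}^{(1)}(\vec{r},\vec{r},\mi\xi)
=-\langle\tens{E},T\tens{E}\rangle,\qquad
\tens{E}(\vec{s})=\bm{\Gamma}(\vec{s}-\vec{r}).
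\end{equation}


\subsection{Symmetry and positivity properties}

\textit{Grating symmetries.}
The reflection $x\to-x$ maps bar $j$ onto bar $-1-j$, including its
tilt. Together with translational invariance along $z$, this implies
that the force on the atom at $x=0$ is purely normal.

\textit{Positivity.}
The matrix (\ref{symbol}) has eigenvalue $1$ along $\vec{k}$ and
eigenvalue $\kappa^2/(k^2+\kappa^2)$ perpendicular to it. Hence
$\langle\vec{P},\Gamma\vec{P}\rangle\ge
\int_{\mathbb{R}^3}|\vec{P}^\parallel|^2$, where $\vec{P}^\parallel$
is the longitudinal part of $\vec{P}$. In particular, $T$ is symmetric
and positive, and
\begin{equation}
\label{bound1}
\|\vec{V}\|_T^2\equiv\langle\vec{V},T\vec{V}\rangle
=\sup_{\vec{P}}\bigl[2\langle\vec{P},\vec{V}\rangle
-\langle\vec{P},(\chi^{-1}+\Gamma)\vec{P}\rangle\bigr]
\le\chi\|\vec{V}\|^2.
\end{equation}
Suppose that $\vec{V}=\nabla\phi$ on $\Omega$, where $\phi$ and
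$\nabla\phi$ are square-integrable on $\mathbb{R}^3$. The bracket is
then at most $\int_{\mathbb{R}^3}(2\vec{P}^\parallel\sprod\nabla\phi
-|\vec{P}^\parallel|^2)$, which gives a bound independent of $\chi$:
\begin{equation}
\label{bound2}
\|\nabla\phi\|_T^2\le\int_{\mathbb{R}^3}\dif^3s\,|\nabla\phi|^2.
\end{equation}


\subsection{Asymptote for thin bars}

A uniform static polarisation $\varepsilon_0\vec{P}$ of an elliptic
cylinder produces the uniform interior field $-\tens{N}\sprod\vec{P}$.
The depolarisation tensor $\tens{N}$ has eigenvalues $b/(a+b)$,
$a/(a+b)$ and $0$ along the major axis, the minor axis and the
$z$-axis \cite{Landau}. We therefore compare $T$ with the local tensor
$\bm{\tau}=(\chi^{-1}+\tens{N})^{-1}$, whose eigenvalues are
\begin{equation}
\label{tau}
\tau_1=\Bigl(\frac1\chi+\frac{b}{a+b}\Bigr)^{-1},\qquad
\tau_2=\Bigl(\frac1\chi+\frac{a}{a+b}\Bigr)^{-1},\qquad
\tau_3=\chi.
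\end{equation}
In terms of the norm $\|\vec{V}\|_1^2=\|\nabla\vec{V}\|^2
+(\kappa^2+\ell^{-2})\|\vec{V}\|^2$, we show in Appendix~A that at
every frequency
\begin{gather}
\label{thin}
|\langle\vec{V}',(T-\bm{\tau})\vec{V}\rangle|
\le\eta(\chi)\,\|\vec{V}'\|_1\|\vec{V}\|_1,\\
\label{eta}
\eta(\chi)=2\chi a^2+\chi^2\bigl(1+\tfrac32\chi\bigr)\Lambda,\qquad
\Lambda=\frac{ab}{4}\ln\Bigl(1+\frac{4\ell^2}{ab}\Bigr).
\end{gather}
This bound includes all multiple scattering within and between the
bars.

We will apply it to $\tens{E}$ and to its derivative
$\partial_y\tens{E}$ with respect to the atomic position. Squaring
Eq.~(\ref{Gamma}) gives
\begin{gather}
\label{Gamma2}
\bm{\Gamma}^2
=\frac{u(\zeta)\tens{I}+w(\zeta)\vec{n}\vec{n}}{16\pi^2R^6}\,,\\
u=\me^{-2\zeta}(1+\zeta+\zeta^2)^2,\qquad
w=\me^{-2\zeta}(3+3\zeta+\zeta^2)(1+\zeta-\zeta^2),
\end{gather}
with $\int_0^\infty u\,\dif\zeta=13/4$ and
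$\int_0^\infty w\,\dif\zeta=7/4$. For
$|\bm{\Gamma}|^2=\Tr\bm{\Gamma}^2$, we thus have
$\int_0^\infty\dif\kappa\,|\bm{\Gamma}|^2=23/(32\pi^2R^7)$. Since
$\nabla^2\bm{\Gamma}=\kappa^2\bm{\Gamma}$ for $R\ne0$,
\begin{align}
\tfrac12\nabla^2|\bm{\Gamma}|^2
&=|\nabla\bm{\Gamma}|^2+\kappa^2|\bm{\Gamma}|^2,\\
(\tfrac12\nabla^2)^2|\bm{\Gamma}|^2
&=|\nabla\nabla\bm{\Gamma}|^2+2\kappa^2|\nabla\bm{\Gamma}|^2
+\kappa^4|\bm{\Gamma}|^2.
\end{align}
With $R=|\vec{s}-\vec{r}|$, it follows that
\begin{align}
\int_0^\infty\dif\kappa\,\|\tens{E}\|_1^2
&=\frac{23}{32\pi^2}\int_\Omega\dif^3s\,
\Bigl(\frac{21}{R^9}+\frac{1}{\ell^2R^7}\Bigr),\\
\int_0^\infty\dif\kappa\,\|\partial_y\tens{E}\|_1^2
&\le\frac{23}{32\pi^2}\int_\Omega\dif^3s\,
\Bigl(\frac{756}{R^{11}}+\frac{21}{\ell^2R^9}\Bigr).
\end{align}
For $R^2=\rho^2+z^2$, the integrals along the bars are
\begin{equation}
\label{zint}
\int\frac{\dif z}{R^7}=\frac{16}{15\rho^6}\,,\qquad
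\int\frac{\dif z}{R^9}=\frac{32}{35\rho^8}\,,\qquad
\int\frac{\dif z}{R^{11}}=\frac{256}{315\rho^{10}}\,.
\end{equation}
On bar $j$ we have $\rho\ge|2j+1|(\ell-a)$, and
$\sum_j|2j+1|^{-n}\le\pi^6/480<2.003$ for $n\ge6$. The Cauchy--Schwarz
inequality now yields
\begin{equation}
\label{moments}
\int_0^\infty\!\dif\kappa\,\|\partial_y\tens{E}\|_1\|\tens{E}\|_1
\le\frac{23}{32\pi^2}\,\frac{2.003A}{(\ell-a)^9}
\sqrt{\frac{304}{15}\cdot\frac{3168}{5}}
<\frac{164A}{\pi^2(\ell-a)^9}\,.
\end{equation}


\section{Casimir--Polder force above a grating of tilted bars}
\label{SecForce}

At zero temperature and to leading order in the atom--field coupling,
an isotropic ground-state atom has the CP potential \cite{Buhmann04}
\begin{equation}
U(\vec{r})=\frac{\hbar\mu_0}{2\pi}\int_0^\infty\dif\xi\,\xi^2
\alpha(\mi\xi)\Tr\tens{G}^{(1)}(\vec{r},\vec{r},\mi\xi).
\end{equation}
Its polarisability $\alpha(\mi\xi)$ is positive, bounded and
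non-increasing. By Eq.~(\ref{Green}), the normal force is
\begin{equation}
\label{force}
F=-\partial_yU=\frac{\hbar}{\pi\varepsilon_0}\int_0^\infty\dif\xi\,
\alpha(\mi\xi)\langle\partial_y\tens{E},T\tens{E}\rangle,
\end{equation}
and repulsion means $F>0$. We fix the atom, the material, the period
and the aspect ratio $b/a$, and vary only $a$ and $y$.

\textit{Leading term.}
Let $F^>$ be the contribution of the frequencies $\xi>\xi_0$. We take
$\xi_0=0$ for a dielectric and $\xi_0>0$ for a metal, so that
$\chi(\xi_0)$ is finite. Replacing $T$ by $\bm{\tau}$ and using
Eq.~(\ref{Gamma2}) turns $F^>$ into
\begin{equation}
\label{Ftau}
F_\tau=\frac{\hbar}{32\pi^3\varepsilon_0}\int_{\xi_0}^\infty\dif\xi\,
\alpha(\mi\xi)\int_\Omega\dif^3s\;\partial_y\,
\frac{u\Tr\bm{\tau}+w\,\vec{n}\sprod\bm{\tau}\sprod\vec{n}}{R^6}
\end{equation}
with $\vec{R}=\vec{r}-\vec{s}$. According to Eqs.~(\ref{thin}) and
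(\ref{moments}), the error is
\begin{equation}
\label{error}
|F^>-F_\tau|\le
\frac{164\,\hbar c\,\alpha(0)A}{\pi^3\varepsilon_0(\ell-a)^9}\,
\eta(\chi(\xi_0)).
\end{equation}

The gradient of the integrand of Eq.~(\ref{Ftau}) with respect to
$\vec{R}$ is bounded by a constant times
$\chi(\xi_0)\me^{-\kappa R}/R^8$. This can be integrated over $\xi$
and $z$ and summed over the bars. Moving $\vec{s}$ to the axis of its
bar and setting $y=0$ therefore changes $F_\tau$ by $A\,O(a+y)$. In
this position $\partial_yR=0$, so that only the non-central term
survives:
\begin{equation}
\partial_y(\vec{n}\sprod\bm{\tau}\sprod\vec{n})
=-\frac{2x_j\tau_{xy}}{R^2}=(-1)^j(\tau_1-\tau_2)\frac{x_j}{R^2}\,.
\end{equation}
Bars $j$ and $-1-j$ contribute equally. As $\eta=O(a)$ and
$a<\sqrt2\,y$, we obtain
\begin{gather}
\label{lead}
F^>=A\,[\Phi(\xi_0)+O(y)],\\
\label{Phi}
\Phi(\xi_0)=\frac{\hbar}{16\pi^3\varepsilon_0}\sum_{j=0}^\infty(-1)^j
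\int_{-\infty}^\infty\dif z\,\frac{x_j}{R_j^8}
\int_{\xi_0}^\infty\dif\xi\,\beta(\xi)\,w(\xi R_j/c),
\end{gather}
where $R_j^2=x_j^2+z^2$ and
\begin{equation}
\beta(\xi)=\alpha(\mi\xi)(\tau_1-\tau_2)
=\frac{a-b}{a+b}\,\alpha(\mi\xi)\,\tau_1\tau_2.
\end{equation}
Neither $\Phi$ nor the constant in $O(y)$ depends on $a$. The function
$\beta$ is positive and non-increasing. It is bounded even for a
metal, because $\tau_1\le1+a/b$. Hence $\Phi(\xi_0)\to\Phi(0)$ for
$\xi_0\to0$.

\textit{Sign of the leading term.}
The function $w$ changes sign once, at $\zeta_0=(1+\sqrt5)/2$, so that
high frequencies oppose the repulsion. To see that they never prevail,
consider $W(\zeta)=\int_0^\zeta w$. Since
$w'=-2\zeta\me^{-2\zeta}(5+4\zeta-\zeta^3)$, the function $w$ is
positive and decreasing on $(0,\zeta_0)$, where therefore
$W\ge\zeta w>0$. For $\zeta\ge\zeta_0$, we have $w\le0$ and
$W\ge W(\infty)=7/4$. Thus $W(\zeta)/\zeta$ is positive and
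non-increasing for all $\zeta>0$.

Being non-increasing, $\beta$ is a superposition with positive weights
of unit steps on intervals $[0,\xi_1]$, $0<\xi_1\le\infty$. Such a
step contributes $(c/R)W(\xi_1R/c)$ to
\begin{equation}
J(R)=\int_0^\infty\dif\xi\,\beta(\xi)\,w(\xi R/c).
\end{equation}
So $J$ is positive and non-increasing as well. Substituting $z=x_jt$,
we find
\begin{equation}
\label{Phipos}
\Phi(0)=\frac{\hbar}{16\pi^3\varepsilon_0}\sum_{j=0}^\infty
\frac{(-1)^j}{x_j^6}\int_{-\infty}^\infty\dif t\,
\frac{J(x_j\sqrt{1+t^2})}{(1+t^2)^4}>0,
\end{equation}
because the terms of this alternating series decrease strictly in
modulus.

\textit{Metals.}
For a dielectric, $F=F^>$, and Eqs.~(\ref{lead}) and (\ref{Phipos})
show that $F>0$ for small $y$. For a metal, the low frequencies
remain. In units $\ell=c=1$, we prove in Appendix~B that
\begin{equation}
\label{low}
|F-F^>|\le CA\bigl[\sqrt{\xi_0}+y\ln(1/a)\bigr]
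\end{equation}
for $\xi_0\le1$, with $C$ independent of $\xi_0$, $a$ and $y$. We fix
$\xi_0$ so small that $\Phi(\xi_0)-C\sqrt{\xi_0}\ge\Phi(0)/2$.
Equations~(\ref{lead}) and (\ref{low}) then give
$F/A\ge\Phi(0)/2-C'y\ln(1/a)$ with another constant $C'$.

We have thus proved our main result. \textit{For every isotropic
ground-state atom, every material obeying Eq.~(\ref{material}), every
period $d$ and every aspect ratio $b/a<1$, there is a length $y_0>0$,
independent of $a$, such that}
\begin{equation}
\label{main}
F>0\quad\mbox{for}\quad
\begin{cases}
h<y\le y_0&\mbox{(dielectric)},\\
h<y\le y_0/\ln(\ell/a)&\mbox{(metal)}.
\end{cases}
\end{equation}
As $h<a$, both ranges are non-empty for sufficiently thin bars, and
they can be made arbitrarily long compared with the thickness of the
grating. In particular, the result applies to the atom, metal and
period of Ref.~\cite{BMS} (Rb, Au and $4\,\mu\mathrm{m}$), now with
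the full isotropic polarisability. The effect is non-additive:
$\tau_1-\tau_2$ is of second order in $\chi$, so a pairwise summation
over the grating material misses it.


\section{Retarded Casimir--Polder force above a dielectric grating}

All constants become explicit in the retarded limit, where $\alpha$
and $\chi$ are replaced by their static values. Consider a line
parallel to the $z$-axis within one of the two nearest bars. Let the
atom be at a distance $\rho$ from this line and at an elevation angle
$\theta$ above it. Equations~(\ref{Ftau}) and (\ref{zint}) give the
force per unit cross section as
\begin{align}
\frac{\dif F_\tau}{\dif A}
&=\frac{\hbar c\,\alpha(0)}{120\pi^3\varepsilon_0}\,
\partial_y\,\frac{S+D\sin2\theta}{\rho^6}\nonumber\\
\label{line}
&=\frac{\hbar c\,\alpha(0)}{60\pi^3\varepsilon_0\rho^7}
\bigl[D\cos\theta\,(1-8\sin^2\theta)-3S\sin\theta\bigr]
\end{align}
with $S=16(\tau_1+\tau_2)+14\tau_3$ and $D=3(\tau_1-\tau_2)$. For bar
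$j\ge1$ and its mirror image, $D$ is replaced by $(-1)^jD$. The
nearest bars repel up to $\theta\approx D/(3S)$, which tends to
$(\varepsilon-1)/(30\varepsilon+16)$ for $b/a\to0$.

As an example, we take $\varepsilon=12$, close to the static value for
silicon, together with $b=a/10$ and $\ell=1000a$. Then
$(\tau_1,\tau_2,\tau_3)=(11/2,1,11)$, $S=258$ and $D=27/2$. We
consider heights $h<y\le8a$, for which $|\sin\theta|\le1/111$ on all
bars, and measure forces in units of
$F_0=\hbar c\,\alpha(0)A/(\pi^3\varepsilon_0\ell^7)$.

On the two nearest bars, the bracket in Eq.~(\ref{line}) exceeds
$13.48-6.98=6.5$, and $(\ell/\rho)^7>0.99$. These bars contribute more
than $0.214F_0$. On all other bars, the bracket is less than $20.5$ in
modulus. Since $\sum_{n=3,5,\ldots}(0.999n)^{-7}<5\times10^{-4}$,
their total contribution is less than $0.001F_0$ in modulus. Finally,
Eq.~(\ref{eta}) gives $\Lambda<0.438a^2$ and $\eta<950a^2$, so that
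the error (\ref{error}) is below $0.16F_0$. The exact force therefore
obeys
\begin{equation}
\label{example}
F>\frac{\hbar c\,\alpha(0)A}{20\pi^3\varepsilon_0\ell^7}>0
\qquad\mbox{for }h<y\le8a.
\end{equation}
With $h\approx0.71a$, this range extends more than five grating
thicknesses $2h$ above the top of the grating.


\section{Non-retarded Casimir--Polder force above a perfect conductor}

We finally ask whether perfect conductors could produce the same
effect. Let $K$ be a grounded perfect conductor of arbitrary shape.
The non-retarded potential of an atom whose principal axes are the
coordinate axes is \cite{Eberlein07}
\begin{equation}
\label{EZ}
U(\vec{r})=-\frac{1}{2\varepsilon_0}\sum_i\langle\hat d_i^2\rangle\,
\partial_i\partial_i'H(\vec{r},\vec{r}')\big|_{\vec{r}'=\vec{r}}\,.
\end{equation}
Here, $1/(4\pi|\vec{r}-\vec{r}'|)-H(\vec{r},\vec{r}')$ is the
electrostatic Green's function which vanishes on $K$, and
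$\langle\hat d_i^2\rangle
=(\hbar/\pi)\int_0^\infty\dif\xi\,\alpha_{ii}(\mi\xi)$. We define the
anisotropy ratios
$\gamma_i=\langle\hat d_i^2\rangle/\langle\hat d_y^2\rangle$. In this
section, the atom is at the origin, and $K$ lies below a plane
$s_y=\mbox{const}<0$.

\textit{Representation of the force.}
Let $K$ at first be compact with a smooth boundary. For a function $f$
which is smooth near $K$, let $\tilde f$ be the continuous function
that equals $f$ on $K$, is harmonic outside $K$ and vanishes at
infinity. The charge distribution $\sigma[f]=-\nabla^2\tilde f$
consists of a volume density $-\nabla^2f$ in $K$ and a surface density
$\partial_n(f-\tilde f)$. The normal points out of $K$, and the
derivative is taken on the outside. The bilinear form
\begin{equation}
\mathcal{C}(f',f)=\int\dif^3s\,f'\sigma[f]
=\int\dif^3s\,\nabla\tilde f'\sprod\nabla\tilde f
\end{equation}
is symmetric, and $16\pi^2H(\vec{r},\vec{r}')
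=\mathcal{C}(|\vec{s}-\vec{r}|^{-1},|\vec{s}-\vec{r}'|^{-1})$.
Differentiating Eq.~(\ref{EZ}) gives
\begin{equation}
F=\frac{\langle\hat d_y^2\rangle}{16\pi^2\varepsilon_0}\biggl[
3\sum_i\gamma_i\,
\mathcal{C}\Bigl(\frac{s_ys_i}{s^5},\frac{s_i}{s^3}\Bigr)
-\mathcal{C}\Bigl(\frac{s_y}{s^3},\frac{1}{s^3}\Bigr)\biggr].
\end{equation}
In the last term we have exchanged the two arguments, so that every
first argument contains the factor $s_y/s^3$. Hence
\begin{equation}
\label{Frho}
F=\frac{\langle\hat d_y^2\rangle}{16\pi^2\varepsilon_0}
\int\dif^3s\,\frac{s_y}{s^3}\,\varrho(\vec{s}),\qquad
\varrho=3\sum_i\frac{\gamma_is_i}{s^2}\,
\sigma\Bigl[\frac{s_i}{s^3}\Bigr]-\sigma\Bigl[\frac1{s^3}\Bigr].
\end{equation}
At any given point $\vec{s}_0\in K$, the density of $\varrho$
coincides with that of $\sigma[f]$, where
\begin{equation}
\label{f}
f(\vec{s})=\frac{2\vec{q}\sprod\vec{s}-1}{s^3}
=\frac{q^2-|\vec{s}^\ast-\vec{q}|^2}{s}\,,\qquad
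q_i=\tfrac32\gamma_is^\ast_{0i},
\end{equation}
and $\vec{s}^\ast=\vec{s}/s^2$ denotes inversion about the atom. The
volume density is $-\nabla^2f=6/s^5>0$. It remains to find the sign of
the surface density.

\textit{Attraction for weak anisotropy.}
We compare $f$ with the Kelvin transform of the potential of a
uniformly charged ball,
\begin{equation}
\Psi(\vec{s})=\frac{\psi(|\vec{s}^\ast-\vec{q}|)}{s}\,,\qquad
\psi(\rho)=\begin{cases}
q^2-\rho^2,&\rho\le q/\sqrt3,\\
2q^3/(3\sqrt3\,\rho),&\rho\ge q/\sqrt3.
\end{cases}
\end{equation}
The two branches of $\psi$ meet with equal value and slope. The outer
one is convex while $q^2-\rho^2$ is concave, so $\Psi\ge f$. The
Kelvin transform preserves the sign of the Laplacian, and $\Psi$ is
regular at the origin because
$s|\vec{s}^\ast-\vec{q}|=q|\vec{s}-\vec{q}^\ast|$. Thus $\Psi$ is
continuously differentiable and superharmonic everywhere, and it
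vanishes at infinity. By the maximum principle, $\Psi\ge\tilde f$
outside $K$.

Now Eq.~(\ref{f}) implies
\begin{equation}
|\vec{s}_0^\ast-\vec{q}|^2-\tfrac13q^2
=\tfrac32\sum_i\bigl[(\gamma_i-1)^2-\tfrac13\bigr](s^\ast_{0i})^2.
\end{equation}
If $|\gamma_i-1|\le1/\sqrt3$ for all $i$, then $\vec{s}_0^\ast$ lies
within the ball. The non-negative function $\Psi-f$ then vanishes at
$\vec{s}_0$, and so does its gradient. For $\vec{s}_0$ on the surface,
the non-negative function $\Psi-\tilde f$ vanishes there as well.
Therefore
\begin{equation}
\partial_n(f-\tilde f)(\vec{s}_0)
=\partial_n(\Psi-\tilde f)(\vec{s}_0)\ge0.
\end{equation}
As $s_y<0$ on $K$, the surface can only contribute attraction to
Eq.~(\ref{Frho}). Keeping the volume term alone, we arrive at
\begin{equation}
\label{nogo}
F\le-\frac{3\langle\hat d_y^2\rangle}{8\pi^2\varepsilon_0}
\int_K\dif^3s\,\frac{|s_y|}{s^8}
\qquad\mbox{for }|\gamma_x-1|,\,|\gamma_z-1|\le\frac1{\sqrt3}\,.
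\end{equation}

Any compact set is a decreasing limit of smooth ones, and any closed
set is an increasing limit of compact ones. In both limits $H$
converges monotonically and hence, by Harnack's theorem, together with
all its derivatives near the atom \cite{Armitage}.
Equation~(\ref{nogo}) thus extends to edges, thin sheets and infinite
gratings. \textit{In the non-retarded limit, no grounded perfect
conductor repels an atom whose anisotropy ratios lie between
$1-1/\sqrt3\approx0.423$ and $1+1/\sqrt3\approx1.577$.} There is no
conflict with Eq.~(\ref{main}), since thin metal bars are far from
perfectly conducting at the frequencies that produce the repulsion.

\textit{Repulsion for stronger anisotropy.}
To see how far this window could at most be widened, we take
$\vec{s}_0=(1,0,0)$, so that $q=3\gamma_x/2>0$. Let $K_0$ be the disc
in the plane $s_y=0$ whose inverse has centre $\vec{q}$ and radius
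$\rho_0=q/\sqrt2$. With $\rho$ the distance from $\vec{q}$, a suitably
normalised surface charge proportional to $\sqrt{\rho_0^2-\rho^2}$
produces the potential $\psi_0=q^2-\rho^2$ on the inverse disc. In the
rest of its plane, it produces
\begin{equation}
\psi_0=\frac2\pi\Bigl[(q^2-\rho^2)\arcsin\frac{\rho_0}{\rho}
+\rho_0\sqrt{\rho^2-\rho_0^2}\Bigr].
\end{equation}
This is Hertz's classical solution \cite{Johnson}. For the conductor
$K_0$ we thus have $\tilde f(\vec{s})=\psi_0(\vec{s}^\ast)/s$. Setting
$\rho=\rho_0/\cos t$ with $0<t<\pi/2$, we find
\begin{equation}
\psi_0-(q^2-\rho^2)=\frac{q^2}{\pi}\,(\tan t-t+t\tan^2t)>0.
\end{equation}
Hence $\tilde f(\vec{s}_0)>f(\vec{s}_0)$ whenever $|1-q|>q/\sqrt2$,
that is, for
\begin{equation}
\label{outside}
\gamma_x<\frac{4-2\sqrt2}{3}\approx0.391
\qquad\mbox{or}\qquad
\gamma_x>\frac{4+2\sqrt2}{3}\approx2.276.
\end{equation}
By continuity, this inequality persists when $\vec{s}_0$ is moved
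slightly below the plane, with $K_0$ held fixed and $f$ following
Eq.~(\ref{f}).

We now add a grounded sphere of small radius $\delta$ at this point.
With $G_0$ the Green's function of the disc, the sphere of capacity
$4\pi\delta$ increases $H$ by
$4\pi\delta\,G_0(\vec{r},\vec{s}_0)G_0(\vec{r}',\vec{s}_0)
+O(\delta^2)$. The disc alone exerts no normal force by symmetry.
Functions with a factor $s_y$ vanish on the disc and induce no charge
on it, so that Eq.~(\ref{EZ}) gives
\begin{equation}
F=\frac{\langle\hat d_y^2\rangle\,\delta}{4\pi\varepsilon_0}\,
\frac{s_{0y}}{s_0^3}\,
\bigl[f(\vec{s}_0)-\tilde f(\vec{s}_0)\bigr]+O(\delta^2).
\end{equation}
This is positive for small $\delta$. It stays positive when the atom
is lifted slightly, so that a plane separates it from disc and sphere.
\textit{Every atom obeying Eq.~(\ref{outside}) is repelled by some
grounded perfect conductor.} This includes atoms that are most
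polarisable parallel to the separating plane.


\section{Conclusions}

Casimir--Polder repulsion in vacuum requires neither an anisotropic
atom nor an anisotropic or magnetic material. A one-dimensional
grating of thin, alternately tilted bars repels any isotropic
ground-state atom, whether the bars are dielectric or metallic. The
force that we have established is weak, being proportional to the
cross section of the bars, and it cannot provide a stable trap
\cite{Rahi10}. We have made no attempt to approach the upper bounds of
Ref.~\cite{Venkataram20}. Our proof assumes zero temperature and does
not cover the lossless plasma model.

For grounded perfect conductors in the non-retarded limit, anisotropy
is indeed necessary. For atoms that are most polarisable along the
normal, the critical ratio taken over all shapes lies between $0.390$
and $0.423$, compared with $1/4$ for a circular aperture. For atoms
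that are most polarisable in a lateral direction, it lies between
$1.577$ and $2.277$. The exact values and their retarded counterparts
remain open.


\section*{Appendix A. Error of the thin-bar asymptote}

Here we prove Eq.~(\ref{thin}). We first estimate the symmetric
operator $\Delta=\Gamma-\tens{N}$ on fields $\vec{P}$ which are
constant over each cross section, so that $\vec{P}=\vec{P}_j(z)$ on
bar $j$. We write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ acts
within each bar and $\Delta_2$ couples different bars. We abbreviate
$t_0=ab/(4\ell^2)\le1/1600$ and $L=\ln(1+1/t_0)>5$.

\textit{Single bar.}
Let $\vec{k}=(\vec{p},k_z)$ and $\mu^2=k_z^2+\kappa^2$. The
two-dimensional electrostatic limit of Eq.~(\ref{symbol}) is the
projector $\tens{M}_0=\vec{p}\vec{p}/p^2$. On the fields considered,
it reproduces $\tens{N}$ inside the bar. Thus $\Delta_1$ acts on them
as the Fourier multiplier $\tens{M}-\tens{M}_0$, followed by
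restriction to the bar.

We use the basis formed by $\vec{p}/p$, the transverse unit vector
perpendicular to it and $\vec{e}_z$. The diagonal elements of
$\tens{M}-\tens{M}_0$ are $(-k_z^2,\kappa^2,\mu^2)/(p^2+\mu^2)$. The
off-diagonal part is
$k_z(\vec{p}\vec{e}_z+\vec{e}_z\vec{p})/(p^2+\mu^2)$, which is odd in
$\vec{p}$. Moreover, $\tens{M}^2\le\tens{M}$ implies
\begin{align}
(\tens{M}-\tens{M}_0)^2
&\le\tens{M}_0(\tens{I}-\tens{M})\tens{M}_0
+(\tens{I}-\tens{M}_0)\tens{M}(\tens{I}-\tens{M}_0)\nonumber\\
\label{square}
&\le\frac{\mu^2}{p^2+\mu^2}\,\tens{I}.
\end{align}

Let $B(\vec{p})$ be the Fourier transform of the characteristic
function of the cross section. Then $|B|^2/(4\pi^2A)$ is an even
probability density in $\vec{p}$ which is bounded by $A/(4\pi^2)$.
Under this bound, the mean of a decreasing function of $p$ is largest
for the uniform density on the disc $p^2\le4/(ab)$. Hence
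\begin{equation}
\int\dif^2p\,\frac{|B|^2}{4\pi^2A}\,\frac{\mu^2}{p^2+\mu^2}
\le t\ln\Bigl(1+\frac1t\Bigr)\le Lt+t_0,\qquad t=\frac{ab\mu^2}{4}\,.
\end{equation}
The second inequality is clear for $t\ge t_0$. For $t<t_0$, it follows
from $t\ln(1+1/t)-Lt\le t\ln(t_0/t)\le t_0$. Noting that
$Lt=\Lambda\mu^2$, we define
\begin{equation}
[\vec{P}]^2=\Lambda\bigl(\|\partial_z\vec{P}\|^2
+\kappa^2\|\vec{P}\|^2\bigr)+t_0\|\vec{P}\|^2.
\end{equation}
Parseval's theorem then gives
\begin{equation}
\label{Delta1}
|\langle\vec{P}',\Delta_1\vec{P}\rangle|\le[\vec{P}'][\vec{P}],
\qquad\|\Delta_1\vec{P}\|\le[\vec{P}].
\end{equation}
In the first estimate the odd part of $\tens{M}-\tens{M}_0$ integrates
to zero, and in the second we have used Eq.~(\ref{square}).

\textit{Different bars.}
The eigenvalues of the matrix (\ref{Gamma}) are at most $1/(2\pi R^3)$
in modulus. The $z$-integral of this bound is $1/(\pi\rho^2)$, and
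$\rho\ge2|n|(\ell-a)$ for points in bars $j$ and $j+n$. The norm of a
symmetric integral operator is bounded by the largest row integral of
the norm of its kernel (Schur's test), so
\begin{equation}
\label{Delta2}
\|\Delta_2\|\le\sum_{n\ne0}\frac{A}{4\pi n^2(\ell-a)^2}
=\frac{\pi^2ab}{12(\ell-a)^2}\le4t_0.
\end{equation}
Since $5t_0\le Lt_0=\Lambda/\ell^2$, we have
$[\vec{P}]^2+4t_0\|\vec{P}\|^2\le\Lambda\|\vec{P}\|_1^2$. Adding
Eqs.~(\ref{Delta1}) and (\ref{Delta2}) by means of the Cauchy--Schwarz
inequality, we obtain
\begin{equation}
\label{Delta}
|\langle\vec{P}',\Delta\vec{P}\rangle|
\le\Lambda\|\vec{P}'\|_1\|\vec{P}\|_1,\qquad
\|\Delta\vec{P}\|^2\le(1+4t_0)\Lambda\|\vec{P}\|_1^2.
\end{equation}

\textit{General fields.}
Let $\bar{\vec{V}}$ be the average of $\vec{V}$ over each cross
section. Averaging is an orthogonal projection which commutes with
$\partial_z$ and $\bm{\tau}$. The trial polarisation
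$\vec{P}=\bm{\tau}\bar{\vec{V}}$ therefore obeys
$\|\vec{P}\|_1\le\chi\|\vec{V}\|_1$. For a convex plane domain of
diameter $2a$, the Poincar\'e inequality of Payne and Weinberger
\cite{Payne60} gives
$\|\vec{V}-\bar{\vec{V}}\|\le(2a/\pi)\|\nabla\vec{V}\|$. The residual
\begin{equation}
\vec{Q}=\vec{V}-T^{-1}\vec{P}=\vec{V}-\bar{\vec{V}}-\Delta\vec{P}
\end{equation}
thus satisfies
\begin{equation}
\label{Q}
\|\vec{Q}\|^2\le\Bigl(\frac4{\pi^2}+1+4t_0\Bigr)
(a^2+\chi^2\Lambda)\|\vec{V}\|_1^2
\le\frac32(a^2+\chi^2\Lambda)\|\vec{V}\|_1^2.
\end{equation}
We insert $\vec{V}=T^{-1}\vec{P}+\vec{Q}$ and its counterpart for
$\vec{V}'$ into $\langle\vec{V}',T\vec{V}\rangle$. Using
$\langle\vec{P}',\vec{V}-\bar{\vec{V}}\rangle
=\langle\vec{V}'-\bar{\vec{V}}',\vec{P}\rangle=0$, we find the
identity
\begin{equation}
\langle\vec{V}',(T-\bm{\tau})\vec{V}\rangle
=\langle\vec{Q}',T\vec{Q}\rangle-\langle\vec{P}',\Delta\vec{P}\rangle
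-\langle\vec{V}'-\bar{\vec{V}}',
\bm{\tau}(\vec{V}-\bar{\vec{V}})\rangle.
\end{equation}
By Eqs.~(\ref{bound1}), (\ref{Delta}) and (\ref{Q}), the three terms
are bounded by $\|\vec{V}'\|_1\|\vec{V}\|_1$ times
$\frac32\chi(a^2+\chi^2\Lambda)$, $\chi^2\Lambda$ and
$4\chi a^2/\pi^2$, respectively. The sum of these factors is at most
$\eta(\chi)$, which proves Eq.~(\ref{thin}).


\section*{Appendix B. Low-frequency contribution for metal bars}

Here we prove Eq.~(\ref{low}). We set $\ell=c=1$ and consider
$\kappa=\xi\le1$. The letter $C$ denotes constants that are
independent of $a$, $y$, $\xi$ and $\xi_0$.

The $i$th column of $\tens{E}$ is
$\vec{V}=\kappa^2g\,\vec{e}_i-\nabla\phi$ with
$\phi(\vec{s})=\partial g(|\vec{s}-\vec{r}|)/\partial s_i$. The
corresponding column $\vec{V}'$ of $\partial_y\tens{E}$ has the same
form with $g'=\partial_yg$ and $\phi'=\partial_y\phi$. Consider the
disjoint tubes of radius $1/2$ around the axes of the bars. Within
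tube $j$, the function $\kappa g$ and the derivatives of $g$ of orders
one to four are bounded by $C/R_j^2$, where $R_j^2=x_j^2+z^2$ as
before. Note that $\sum_j\int\dif z\,R_j^{-4}$ is finite.

Let $\phi_j(z)$ be the value of $\phi$ on the axis of bar $j$. On this
bar we split $\vec{V}=\vec{V}_0+\vec{V}_1$ with
\begin{equation}
\vec{V}_0=-\nabla\phi_j,\qquad
\vec{V}_1=\kappa^2g\,\vec{e}_i-\nabla(\phi-\phi_j),
\end{equation}
and likewise for $\vec{V}'$. By Eq.~(\ref{material}), $\kappa^2\chi$
is bounded, so Eq.~(\ref{bound1}) gives
$\|\kappa^2g\,\vec{e}_i\|_T^2\le Ca^2$. Next we multiply $\phi-\phi_j$
by a cut-off function which falls linearly from $1$ to $0$ between the
distances $a$ and $2a$ from the axis. As $|\phi-\phi_j|\le Ca/R_j^2$
in this region, the gradient of the product is bounded by $C/R_j^2$.
Applying Eq.~(\ref{bound2}) to the sum of these products over all
bars, we conclude that
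\begin{equation}
\label{V1}
\|\vec{V}_1\|_T^2,\ \|\vec{V}_1'\|_T^2\le Ca^2.
\end{equation}

For $\vec{V}_0$, we may use either Eq.~(\ref{bound1}) or
Eq.~(\ref{bound2}), the latter with a cut-off between the fixed radii
$1/4$ and $1/2$. This gives
\begin{equation}
\label{V0}
\|\vec{V}_0\|_T^2\le C\min(\chi a^2,1)
\sum_j\int\dif z\,\bigl[\phi_j^2+(\partial_z\phi_j)^2\bigr]
\end{equation}
and the same for the primed quantities. Both sums are bounded. The
axes of the bars lie in the plane $s_y=0$, so for each $i$ one of the
functions $\phi_j$ and $\phi_j'$ is odd in $y$. This function and its
$z$-derivative are bounded by $Cy/R_j^2$, and the corresponding sum in
Eq.~(\ref{V0}) is at most $Cy^2$.

We now apply the Cauchy--Schwarz inequality for the positive operator
$T$ to the four terms of
$\langle\vec{V}_0'+\vec{V}_1',T(\vec{V}_0+\vec{V}_1)\rangle$ and sum
over the columns. Equations~(\ref{V1}) and (\ref{V0}) yield
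\begin{equation}
|\langle\partial_y\tens{E},T\tens{E}\rangle|
\le C\bigl[a^2(1+\sqrt\chi)+y\min(\chi a^2,1)\bigr].
\end{equation}
Finally, Eq.~(\ref{material}) implies
\begin{equation}
\int_0^{\xi_0}\dif\xi\,(1+\sqrt\chi)\le C\sqrt{\xi_0}\,,\qquad
\int_0^1\dif\xi\,\min(\chi a^2,1)\le Ca^2\ln\frac1a\,,
\end{equation}
where the second integral has been split at $\xi=a^2$. Since $A/a^2$
is fixed, substitution into Eq.~(\ref{force}) proves Eq.~(\ref{low}).


\begin{thebibliography}{99}

\bibitem{Kenneth06} O.~Kenneth and I.~Klich, Phys. Rev. Lett.
\textbf{97}, 160401 (2006).

\bibitem{Rahi10} S.~J. Rahi, M.~Kardar and T.~Emig, Phys. Rev. Lett.
\textbf{105}, 070404 (2010).

\bibitem{Levin10} M.~Levin, A.~P. McCauley, A.~W. Rodriguez, M.~T.~H.
Reid and S.~G. Johnson, Phys. Rev. Lett. \textbf{105}, 090403 (2010).

\bibitem{Eberlein11} C.~Eberlein and R.~Zietal, Phys. Rev. A
\textbf{83}, 052514 (2011).

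\bibitem{Shajesh12} K.~V. Shajesh and M.~Schaden, Phys. Rev. A
\textbf{85}, 012523 (2012).

\bibitem{Milton11} K.~A. Milton, E.~K. Abalo, P.~Parashar,
N.~Pourtolami, I.~Brevik and S.~\AA. Ellingsen, Phys. Rev. A
\textbf{83}, 062507 (2011).

\bibitem{Milton12} K.~A. Milton, P.~Parashar, N.~Pourtolami and
I.~Brevik, Phys. Rev. D \textbf{85}, 025008 (2012), arXiv:1111.4224.

\bibitem{Abrantes18} P.~P. Abrantes \textit{et al.}, Phys. Rev. A
\textbf{98}, 012511 (2018), arXiv:1807.07526.

\bibitem{Marchetta20} J.~J. Marchetta, P.~Parashar and K.~V. Shajesh,
arXiv:2011.11870 and arXiv:2011.11871 (2020).

\bibitem{Warna26} N.~Warnakulasooriya, J.~J. Marchetta, P.~Parashar
and K.~V. Shajesh, arXiv:2602.20203 (2026).

\bibitem{Kilianski24} R.~Kilianski, C.~M. Cisowski and R.~Bennett,
arXiv:2412.01483 (2024).

\bibitem{BMS} S.~Y. Buhmann, V.~N. Marachevsky and S.~Scheel, Int. J.
Mod. Phys. A \textbf{31}, 1641029 (2016), arXiv:1509.03117.

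\bibitem{Milton11b} K.~A. Milton, E.~K. Abalo, P.~Parashar,
N.~Pourtolami, I.~Brevik and S.~\AA. Ellingsen, arXiv:1111.5367
(2011).

\bibitem{Venkataram20} P.~S. Venkataram, S.~Molesky, P.~Chao and A.~W.
Rodriguez, Phys. Rev. A \textbf{101}, 052115 (2020), arXiv:1911.10295.

\bibitem{Craig69} D.~P. Craig and E.~A. Power, Chem. Phys. Lett.
\textbf{3}, 195 (1969).

\bibitem{Landau} L.~D. Landau and E.~M. Lifshitz,
\textit{Electrodynamics of Continuous Media}, 2nd edn. (Pergamon,
Oxford, 1984), \S\S4 and 8.

\bibitem{Buhmann04} S.~Y. Buhmann, L.~Kn\"oll, D.-G. Welsch and Ho
Trung Dung, Phys. Rev. A \textbf{70}, 052117 (2004).

\bibitem{Eberlein07} C.~Eberlein and R.~Zietal, Phys. Rev. A
\textbf{75}, 032516 (2007).

\bibitem{Armitage} D.~H. Armitage and S.~J. Gardiner,
\textit{Classical Potential Theory} (Springer, London, 2001),
Chaps.~1, 4 and 5.

\bibitem{Johnson} K.~L. Johnson, \textit{Contact Mechanics} (Cambridge
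University Press, Cambridge, 1985), Sec.~3.4.

\bibitem{Payne60} L.~E. Payne and H.~F. Weinberger, Arch. Rational
Mech. Anal. \textbf{5}, 286 (1960).

\end{thebibliography}

\end{document}
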